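\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RR}{\mathcal R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Testing the variety hypothesis in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm, polynomial in the degree and in $1/\epsilon$, that tests whether a probability measure on a disk of fixed dimension has mean squared distance at most about $\epsilon$ from an algebraic variety of given dimension and degree. It works in every codimension and assumes nothing about the measure or the singularities of the variety. When it accepts, it returns a fitting real variety whose degree is larger by a factor polylogarithmic in $1/\epsilon$. The proof rests on a duality theorem: up to such a factor, the least degree of a variety passing near a set is a supremum over plurisubharmonic functions.
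\end{abstract}
\maketitle

\section{Introduction}

Fefferman, Mitter and Narayanan \cite{FMN} turned the belief that data lie near a manifold into a hypothesis that can be tested. Lerario, Roos Hoefgeest, Scolamiero and Tamai \cite{LRST} replaced manifolds by algebraic varieties of bounded degree, which may be singular. They bounded the sample size, proved that the problem is decidable, and left open the construction of an efficient algorithm. Their procedures search the space of coefficients, and the resulting time bounds are exponential in the degree, already for plane curves.

This paper gives a polynomial time algorithm. Let $D^n\subset\R^n\subset\C^n$ be the closed real unit disk. For a probability measure $\mu$ on $D^n$, the \emph{risk} of a closed set $Z\subset\C^n$ is
\[
\RR(Z,\mu):=\int_{D^n}\dist(x,Z)^2\,\mu(\mathrm dx).
\]
A \emph{$k$--variety} is an algebraic subset of $\C^n$ of pure dimension $k$. Running times count bit operations, and numerical parameters are rational.

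\begin{theorem}[Testing in polynomial time]\label{thm:test}
Fix $0\le k<n$. There are a constant $a=a(n)$ and a deterministic algorithm with the following property. Given $\Delta\ge1$, $0<\epsilon\le\frac13$, $0<\delta<1$ and
\[
m=\big\lceil a\,\epsilon^{-2}\big(\epsilon^{-n}+\log(1/\delta)\big)\big\rceil
\]
independent samples from a Borel probability measure $\mu$ on $D^n$, it runs in time polynomial in $\Delta$, $1/\epsilon$ and $\log(1/\delta)$. With probability at least $1-\delta$, it either
\begin{enumerate}
\item returns rational equations of a $k$--variety $W$ with
\[
\deg W\le\Delta\log^a(1/\epsilon)\qquad\text{and}\qquad\RR(W\cap D^n,\mu)<\tfrac32\epsilon,
\]
\item or correctly reports that $\inf_V\RR(V,\mu)>\frac12\epsilon$, where $V$ ranges over all $k$--varieties of degree at most $\Delta$.
\end{enumerate}
\end{theorem}

The returned variety fits the data with its real points in the disk, while a rejection excludes even varieties that would fit with their complex points.

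\subsection{A notion of degree}

Put $c=n-k$. By $\deg V$ we mean the geometric degree, that is, the number of points of $V$ on a generic complex affine $c$--plane. A \emph{smooth complete intersection} is the complex zero set of $c$ real polynomials whose differentials are independent at every common zero. Its degree is at most its \emph{B\'ezout number}, the product of the degrees of the polynomials.

The class $\HH(n,k,d)$ of \cite{LRST} consists instead of the $k$--dimensional subsets of $D^n$ cut out by equations of degree at most $d$. By \cite[Theorem 1.4]{LRST}, which builds on \cite{BL}, each of them is a Hausdorff limit of regular zero sets in $D^n$ of $c$ polynomials of degree at most $2d$. So a rejection with $\Delta=(2d)^c$ excludes all of $\HH(n,k,d)$. For hypersurfaces, Theorem \ref{thm:test} therefore solves the testing problem of \cite{LRST}, with the same two thresholds, with their relaxed degree $2d$ replaced by $2d\log^a(1/\epsilon)$. In higher codimension it is the geometric degree that is nearly preserved. A single equation of the output may have degree as large as $\Delta\log^a(1/\epsilon)$.

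\subsection{The fitting problem}

Theorem \ref{thm:test} follows from a stronger statement about finite data. One output competes with all varieties of degree $\Delta$ at all scales at once.

\begin{theorem}\label{thm:fit}
Fix $0\le k<n$. Let $\mu$ be a finitely supported probability measure on $D^n$ with rational points and weights, and let $\Delta\ge1$, $0<\eta\le1$, $0<\epsilon\le\frac13$. In deterministic time polynomial in the bit size of the input, $\Delta/\eta$ and $1/\epsilon$, one can compute a union $W$ of at most $\log^a(1/\epsilon)$ smooth complete intersections such that
\[
\deg W\le\eta^{-1}\Delta\log^a(1/\epsilon),\qquad a=a(n),
\]
and such that, for every $k$--variety $V$ of degree at most $\Delta$ and every $t\ge\epsilon$,
\begin{equation}\label{eq:tail}
\mu\{\dist(x,W\cap D^n)>t\}\le(1+\eta)\,\mu\{\dist(x,V)>t\}+\epsilon.
\end{equation}
Moreover, $W\cap D^n$ has real dimension $k$, and $\RR(W\cap D^n,\mu)\le(1+\eta)\RR(V,\mu)+2\epsilon$.
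\end{theorem}

As in \cite{LRST}, the ambient dimension is fixed here. The time can be made polynomial in $n$ as well, if the output is measured by the degree of its equations.

\begin{theorem}\label{thm:high}
Fix only $k$, and let $n>k$ and $\mu,\Delta,\epsilon$ be as above. In deterministic time polynomial in the bit size of the input, $n$, $\Delta$ and $1/\epsilon$, one can compute real polynomials $P_{J,j}(x_J,x_j)$, indexed by the $k$--subsets $J\subset\{1,\dots,n\}$ and by $j\notin J$, with the following properties. Each is monic in $x_j$ and has degree at most $\Delta\,n^{3k+4}\log^{a}(n\Delta/\epsilon)$, where $a=a(k)$. The $k$--variety
\[
W=\bigcup_J\{P_{J,j}=0\text{ for all }j\notin J\}
\]
satisfies \eqref{eq:tail} with $\eta=1$ and with $W\cap\R^n$ in place of $W\cap D^n$.
\end{theorem}

\subsection{Limitations of existing methods}

The two procedures in \cite{LRST} are quantifier elimination over the coefficients and enumeration of a net of equations. In both, the number of coefficients, which is of order $d^n$, appears in the exponent. Tamai \cite{Tam} recently gave an explicit test for complete intersections with bounded condition number. It keeps the degree unchanged and searches a net in a part of the coefficient space selected by the spectrum of the data. As he notes, this need not reduce the search for every data set.

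Polynomial time methods based on approximate vanishing and on linearized distances are widely used \cite{Tau,FT,BKSW}. To our knowledge they come with no comparison to the best variety in Euclidean distance on arbitrary data. The obstacle is that a polynomial can be very small far from its real zeros. Guarantees are known in special cases, such as graphs of polynomials \cite{AK,KKP} and linear subspaces with outliers \cite{HM}. For $k=0$, minimizing the risk at the exact degree is least squares clustering, which is NP--hard in the plane \cite{MNV}.

Our gain is in running time. For fixed degree and $\epsilon\to0$, the test of \cite{LRST} has a smaller degree relaxation and uses fewer samples. We have not optimized the sample size, and we do not know whether the factor $\log^a(1/\epsilon)$ can be replaced by a constant. In Theorem \ref{thm:high} the description of $W$ has polynomial size, but its geometric degree can be exponential in $n$.

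\subsection{The degree of a set at a given resolution}

Let $X\subset D^n$ be nonempty. Denote by $\deg_k^\C(X,r)$ the least degree of a $k$--variety $V$ with $\dist(x,V)\le r$ for all $x\in X$. Define $\deg_k^\R(X,r)$ in the same way, but with $V$ given by real equations and with the distance measured to $V\cap D^n$.

The \emph{Lelong class} $\LL$ consists of the plurisubharmonic functions $\phi\not\equiv-\infty$ on $\C^n$ for which $\phi-\log(1+|z|)$ is bounded above. Let $\rho$ be the probability density on $\C^n$ proportional to $\exp(-\sqrt{1+|z|^2})$. We call $u=\phi*\rho$, with $\phi\in\LL$, a \emph{potential}. Its Levi matrix $H_u$ is the Hermitian matrix defined by
\[
\xi^*H_u(z)\xi=\partial_t\partial_{\bar t}\,u(z+t\xi)\big|_{t=0}.
\]
Write $\tau_k(H)$ for the product of the $k$ smallest eigenvalues of $H$, and set
\[
\Theta_k(X,r):=\sup_{u\text{ potential}}\ \sum_{y\in X_r}\tau_k(H_u(y)),\qquad X_r:=\{\lfloor x/r\rfloor: x\in X\}\subset\Z^n.
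\]

\begin{theorem}[Duality]\label{thm:dual}
There is $a=a(n)$ such that, for $0\le k<n$, every nonempty $X\subset D^n$ and $0<r\le\frac13$,
\[
a^{-1}\Theta_k(X,r)\le\deg_k^\C(X,r)\le\deg_k^\R(X,r)\le\Theta_k(X,r)\log^a(1/r).
\]
The last bound is achieved by a union of at most $\log^a(1/r)$ smooth complete intersections.
\end{theorem}

Thus, whenever no variety of low degree passes near $X$, a single plurisubharmonic function certifies this, up to a polylogarithmic factor.

\subsection{From potentials to equations: proof sketch}

Rescale so that $r=1$, and round the data to a probability measure $\nu$ on $\Z^n$. There are three steps.

First, we compute a potential with $\det H_u(y)\gtrsim\nu(y)$. Concentrating Monge--Amp\`ere mass is an idea of Demailly \cite{Dem93}, who used the Calabi--Yau theorem. Guth's visibility lemma \cite{Gut,Zha} is a real analogue with a topological proof. To get an algorithm we put the Veronese image of the thickened data in radial isotropic position \cite{Bar,For}, which in complex geometry is called a balanced embedding \cite{BLY,Don}. Hardt and Moitra \cite{HM} used this position to find linear subspaces.

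Second, the sum of $\tau_k(H_u)$ over the lattice points near a variety of degree $\Delta$ is $O(\Delta)$. So, outside a set of small mass, the product of the $c$ \emph{largest} eigenvalues of $H_u$ at those points is $\gtrsim1/\Delta$.

Third, we round the potential to equations. For each $d$ we compute a polynomial $p_d$ with $\log|p_d|$ close to $du$, using H\"ormander's estimate in the manner of \cite{Bom,Dem92} and Bang's choice of signs \cite{Ban}. We then cut $c$ times by level sets of the argument of randomly shifted polynomials $p_d$. A direction in which $H_u$ has size $\lambda$ costs degree about $1/\lambda$, so the B\'ezout number is about $\Delta$. The main work is to show that the cuts have a common \emph{real} point near the data.

\section{Basic notions from pluripotential theory}

\subsection{Reminders}

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $n$. Inequalities between Hermitian matrices refer to the semidefinite order. We write $B(z,s)$ for an open complex ball, $B^j$ for the unit ball of $\C^j$, and $\nabla^2$ for the Laplacian. The norm $|\cdot|$ of a matrix is the Hilbert--Schmidt norm. Besides textbook inequalities, we use three classical results.

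\smallskip\noindent\emph{Lelong's inequality} \cite[Chapter III]{Dem12}. If $V$ is a $k$--variety and $z\in V$, then $\vol_{2k}(V\cap B(z,s))\ge\pi^ks^{2k}/k!$. The volume form on $V$ is $\sum_{|J|=k}\mathrm dV_J$, where $\mathrm dV_J=\bigwedge_{l\in J}\frac i2\mathrm dz_l\wedge\mathrm d\bar z_l$. For a nonzero polynomial $p$, the measure $\nabla^2\log|p|$ is $2\pi$ times the volume measure of $\{p=0\}$, counted with multiplicity.

\smallskip\noindent\emph{H\"ormander's estimate} \cite[Theorem 4.4.2]{Hor}. Let $\varphi$ be plurisubharmonic on $\C^n$ and let $g$ be a $\bar\partial$--closed $(0,1)$--form with $\int|g|^2e^{-\varphi}<\infty$. Then $\bar\partial f=g$ has a solution with $\int|f|^2e^{-\varphi}(1+|z|^2)^{-2}\le\int|g|^2e^{-\varphi}$.

\smallskip\noindent\emph{Cylindrical decomposition} \cite[Chapter 11]{BPR}. In a fixed number of real variables, one can eliminate quantifiers, and compute a cell decomposition adapted to given semialgebraic sets with a rational point in each open cell, in time polynomial in the number, degrees and bit sizes of the defining polynomials.

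\subsection{Potentials and a lower bound on the degree}

\begin{lemma}\label{lem:pot}
A potential $u$ is smooth, belongs to $\LL$, and satisfies
\[
|\nabla u|\lesssim1,\qquad H_u\lesssim I,\qquad H_u(z)\le e^{|z-w|}H_u(w).
\]
\end{lemma}

\begin{proof}
Write $u=\phi*\rho$. The growth condition follows from $1+|z+w|\le(1+|z|)(1+|w|)$. Fix $z$, and let $M=\phi(z_1)$ be the maximum of $\phi$ on $\overline{B(z,1)}$. The maximum of $\phi$ on balls about $z$ is a convex function of the logarithm of the radius, with slope at most $1$. Hence $f(w):=M+\log^+|w-z|-\phi(w)\ge0$.

Since $\rho$ is radial, $(\phi*\rho)(z_1)\ge M$, so $(f*\rho)(z_1)\lesssim1$. The inequality $\rho(z')\le e^{|z'-w'|}\rho(w')$ then gives $(|\phi-M|*\rho)(z)\lesssim1$. Every derivative of $\rho$ is bounded by a multiple of $\rho$, which gives smoothness and the first two bounds. For the third, $\xi^*H_u\xi$ is the convolution of $\rho$ with a positive measure.
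\end{proof}

\begin{proposition}\label{prop:lower}
If a $k$--variety $V$ is within distance $r$ of every point of $X$, then $\Theta_k(X,r)\lesssim\deg V$.
\end{proposition}

\begin{proof}
We use the standard inequality
\begin{equation}\label{eq:mass}
\int_V\Big(\frac i\pi\partial\bar\partial u\Big)^k\le\deg V\qquad\text{for smooth }u\in\LL.
\end{equation}
To recall its proof, equality holds for $u_0=\frac12\log(1+|z|^2)$. Given $b>1$ and a compact set, for large $T$ a regularized maximum of $u+T$ and $bu_0$ equals $u+T$ on that set and $bu_0$ near infinity. By Stokes' theorem its mass on $V$ is $b^k\deg V$. Let the compact set grow and $b\to1$.

Now dilate by $1/r$ and let $u$ be a potential. For $y\in X_r$ choose $z_y\in V$ with $|z_y-y|\le1+\sqrt n$. The restriction of $H_u$ to a complex $k$--plane has determinant at least $\tau_k(H_u)$. By Lemma \ref{lem:pot} and Lelong's inequality, $V\cap B(z_y,1)$ contributes $\gtrsim\tau_k(H_u(y))$ to the integral in \eqref{eq:mass}. These balls have bounded overlap.
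\end{proof}

\section{Geometry of potentials and polynomial equations}

In this section $R$ is an integer larger than a suitable constant $R_0(n)$. To \emph{compute} a potential $u$ means to produce data from which $u$ can be evaluated at rational points of $\Omega:=[-3R,3R]^{2n}\subset\C^n$, with error $1/M$, in time polynomial in $R$, $M$ and the bit size of the point.

\subsection{Concentrating the Monge--Amp\`ere mass}

\begin{proposition}\label{prop:mass}
Given a probability measure $\nu$ on $\Z^n\cap[-R,R]^n$ with rational weights, one can compute, in time polynomial in $R$ and the bit size of $\nu$, a potential $u$ such that $\det H_u(y)\gtrsim\nu(y)$ for all $y$.
\end{proposition}

\begin{proof}
After averaging $\nu$ with the uniform measure, we may assume $\nu(y)\gtrsim R^{-n}$ for all $y$. Let $C_y=y+[0,1)^{2n}\subset\C^n$, and let $\sigma$ be the probability measure with density $\nu(y)$ on $C_y$. Put $d=R^2$, and let $\mathcal P$ be the space of complex polynomials of degree at most $d$. Its dimension is $N\asymp d^n$. For a positive definite Hermitian form $Q$ on $\mathcal P$, put
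\[
K(z)=\max_{p\ne0}|p(z)|^2/Q(p).
\]

\emph{Step 1: scaling.} We find $Q$ such that
\begin{equation}\label{eq:iso}
\int\frac{|p|^2}{K}\,\mathrm d\sigma\le\frac3N\,Q(p)\qquad\text{for all }p\in\mathcal P.
\end{equation}
Let $1/h$ be a large constant integer multiple of $dN$, and let $\Lambda=\{\alpha\in\Z_{\ge0}^n:\sum\alpha_l\le d\}$. Let $\sigma'$ be the law of $y+h\beta+h\alpha$, where $y\sim\nu$, $\beta$ is uniform in $\{0,\dots,1/h-1\}^{2n}$ and $\alpha$ is uniform in $\Lambda$, independently. For positive weights $w_z$ on the support of $\sigma'$, take $Q(p)=\sum_zw_z|p(z)|^2$. Start with all weights equal to $1$. As long as some $z$ has $w_zK(z)<N\sigma'(z)/2$, double its weight.

To count the steps, consider
\[
\Psi=\log\det Q-N\sum_z\sigma'(z)\log w_z,
\]
with the determinant taken in the monomial basis. A doubling increases $\log\det Q$ by $\log(1+w_zK(z))<N\sigma'(z)/2$. It therefore decreases $\Psi$ by at least $(\log2-\frac12)N\sigma'(z)\ge R^{-O(1)}$. Initially $\Psi\le R^{O(1)}$.

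The set $\Lambda$ is an interpolation set for $\mathcal P$, so its Vandermonde determinant is a nonzero integer. Translations act unipotently on $\mathcal P$. Hence every translate $T$ of $h\Lambda$ in the support of $\sigma'$ gives $\det Q\ge h^{2dN}\prod_{z\in T}w_z$. Since $\sigma'$ is a mixture of uniform measures on such translates, averaging the logarithms gives $\Psi\ge2dN\log h$. The process thus stops after $R^{O(1)}$ steps, and all numbers involved have polynomial bit size.

At the end $\int|p|^2K^{-1}\,\mathrm d\sigma'\le2Q(p)/N$. If $Q(p)=1$, the function $|p|^2/K$ takes values in $[0,1]$ and is rational of degree at most $2d$ on each real line, so its variation on the line is at most $2d$. Comparing sums with integrals one variable at a time, its integrals against $\sigma$ and $\sigma'$ differ by $O(dh)\le1/N$. This proves \eqref{eq:iso}.

\emph{Step 2: curvature.} Let $F:\C^n\to\C^N$ list a $Q$--orthonormal basis of $\mathcal P$, so that $K=|F|^2>0$. Let $P=FF^*/|F|^2$ be the orthogonal projection onto the line $\C F$. Then \eqref{eq:iso} says $\int P\,\mathrm d\sigma\le\frac3NI$. The real directional derivative of $P$ along $\xi$ has squared norm
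\[
2|(I-P)F'\xi|^2/|F|^2=2\,\xi^*H_{\log K}\,\xi.
\]
Fix $y$ and put
\[
G=I+\int_{C_y}H_{\log K},\qquad e(z)=\tr\big(G^{-1}H_{\log K}(z)\big).
\]
Then $\int_{C_y}e\le n$, and $4e$ is the energy density of $P$ in the flat metric $G$.

Let $s\le\frac14$. Since $G\ge I$, every $G$--ball of radius $s$ centered in the concentric cube of side $\frac12$ lies in $C_y$. By Fubini's theorem, the mean of $e$ is at most $4^nn$ on one such ball $E$. Let $\bar P$ be the mean of $P$ on $E$. By the Poincar\'e inequality,
\[
1-|\bar P|^2=\frac1{\vol E}\int_E|P-\bar P|^2\lesssim s^2.
\]
Choose $s=s(n)$ so that the left side is at most $\frac12$. As $\bar P$ is semidefinite with trace $1$, it has an eigenvalue at least $\frac12$. But $\sigma(E)\bar P\le\frac3NI$, so $\sigma(E)\le6/N$. Since $\sigma(E)\asymp\nu(y)/\det G$, we obtain
\begin{equation}\label{eq:detG}
\det G\gtrsim d^n\nu(y).
\end{equation}

\emph{Step 3: the potential.} Put
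\[
\phi=\frac1{4d}\log K+\frac14\log(R^2+|z|^2)\in\LL,\qquad u=\phi*\rho.
\]
On $C_y$ the Levi matrix of the second summand is $\gtrsim I/d$. Hence $H_u(y)\gtrsim G/d$, and \eqref{eq:detG} gives the claimed bound.

Finally, $K\ge1/Q(1)$, and $K$ has coefficients of polynomial bit size. Thus $|\phi(z)|\le R^{O(1)}\log(2+|z|)$. On each real line $e^{4d\phi}$ is a polynomial of degree at most $4d$, so $\phi$ has at most $4d$ intervals of monotonicity there. Truncating the convolution to a cube of polynomial size and taking a Riemann sum of inverse polynomial mesh therefore evaluates $u$.
\end{proof}

\subsection{Polynomials that follow a potential}

The next statement holds for every degree $d$. We need it also when $d$ is far smaller than the degree used above.

\begin{proposition}\label{prop:poly}
Given a computed potential $u$ and an integer $d\ge1$, one can find, in time polynomial in $R$ and $d$, a polynomial $p_d\in\mathbb Q(i)[z]$ of degree at most $d+1$ such that
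\[
\int_{B(y,10)}\big|\log|p_d|-du\big|\lesssim\log(Rd)\qquad\text{for all }y\in[-R,R]^n.
\]
\end{proposition}

\begin{proof}
Divide $\Omega$ into cubes of side $1/d$, with centers $z_1,\dots,z_M$. By Lemma \ref{lem:pot}, $du$ varies by $O(1)$ at scale $1/d$. We can thus compute a weight $w\asymp e^{-2du}$ that is a rational constant on each cube. Give the polynomials of degree at most $d+1$ the inner product $\langle p,q\rangle=\int_\Omega p\bar qw$, which can be computed exactly. The mean value inequality gives
\begin{equation}\label{eq:upper}
|p(z)|\lesssim d^ne^{du(z)}\|p\|\qquad\text{whenever }B(z,1)\subset\Omega.
\end{equation}

Let $k_l$ represent evaluation at $z_l$. We claim that
\begin{equation}\label{eq:peak}
\|k_l\|\ge(Rd)^{-O(1)}e^{du(z_l)}.
\end{equation}
Take a cutoff $\chi$ supported in $B(z_l,1/d)$, equal to $1$ on $B(z_l,1/(2d))$, with $|\nabla\chi|\lesssim d$. For $\varphi=2du+2n\log|z-z_l|$ we have $\int|\bar\partial\chi|^2e^{-\varphi}\lesssim d^2e^{-2du(z_l)}$. Solve $\bar\partial f=\bar\partial\chi$ with H\"ormander's estimate. The solution is holomorphic near $z_l$, where $e^{-\varphi}$ is not integrable, so $f(z_l)=0$. Thus $g=\chi-f$ is entire and $g(z_l)=1$. Since $u\in\LL$, the integral of $|g|^2(1+|z|)^{-2d-2n-4}$ is finite, so $g$ is a polynomial of degree at most $d+1$. The estimate also gives $\|g\|\le(Rd)^{O(1)}e^{-du(z_l)}$, which proves \eqref{eq:peak}.

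Let $a_l$ be a positive rational multiple of $k_l$ with $1\le\|a_l\|\le2$. Consider $p=\sum_ls_la_l$ with signs $s_l=\pm1$. If $s_l\Re\langle p,a_l\rangle<\frac12$, then changing $s_l$ increases $\|p\|^2$ by at least $2$. Since $\|p\|\le2M$, after at most $2M^2$ changes we have $|\langle p,a_l\rangle|\ge\frac12$ for all $l$. Take $p_d=p$. Then $|p_d(z_l)|\ge\|k_l\|/4$.

By \eqref{eq:upper}, the function $\log|p_d|-du$ is at most $O(\log(Rd))$ away from the boundary of $\Omega$. By \eqref{eq:peak}, it is at least $-O(\log(Rd))$ at each $z_l$. By subharmonicity of $\log|p_d|$, the same lower bound holds for its mean on $B(z_l,n/d)$, a ball that contains the $l$--th cube. So its absolute value has mean $O(\log(Rd))$ on each cube meeting $B(y,10)$.
\end{proof}

\subsection{Real zeros of the rounded equations}

Keep $u$ and the polynomials $p_d$. For $\omega=(v,\zeta)\in\C^n\times\C$, define a real polynomial of degree at most $d+1$ by
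\[
q_{d,\omega}(x)=\Im\big(\zeta\,p_d(x+v)\big),\qquad x\in\R^n.
\]
A \emph{random} $\omega$ is uniformly distributed in $B(0,4)\times B^1$. A \emph{$j$--patch at $y$} is a holomorphic map $\gamma:B^j\to B(y,1)$ that takes real points to real points. We put
\[
\theta(\gamma)=\det\big(\gamma'(0)^*H_u(y)\gamma'(0)\big),
\]
with $\theta(\gamma)=1$ if $j=0$.

\begin{proposition}\label{prop:round}
Let $L\ge L_0(n)$ and $R\le e^L$. Let $\gamma$ be a $j$--patch at $y\in[-R,R]^n$, with $j\le n$ and $\theta(\gamma)\ge e^{-L}$. Let $\omega_1,\dots,\omega_j$ be independent and random. With probability at least $L^{-O(1)}$, there are powers of two $d_1,\dots,d_j\ge1$ with
\[
d_1\cdots d_j\le L^{O(1)}/\theta(\gamma)
\]
such that the functions $q_{d_l,\omega_l}\circ\gamma$ have a common real zero in $B^j$ at which their differentials are independent.
\end{proposition}

The proof repeatedly uses the following lemma, which turns an exponential bound into a polynomial loss of scale.

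\begin{lemma}\label{lem:ball}
Let $f$ be a holomorphic map from a ball $B(t_1,s)\subset\C^j$, $1\le j\le n$, to a Hermitian space. Suppose that $0<\sup|f|\le e^L|f(t_1)|$, with $L\ge1$. Then there is a ball $B(t_0,s')\subset B(t_1,s)$, with $t_0-t_1$ real and $s'\gtrsim sL^{-2}$, such that
\[
|f(t_0)|\ge|f(t_1)|\qquad\text{and}\qquad|f-f(t_0)|\le\tfrac1{10}|f(t_0)|\quad\text{on }B(t_0,s').
\]
\end{lemma}

\begin{proof}
Assume $t_1=0$ and $s=1$. By Cauchy's estimates, a Taylor polynomial $T$ of degree $\ell\asymp L$ is within $|f(0)|/100$ of $f$ on $B(0,\frac12)$. Let $t_0$ maximize $|f|$ on the real cube $[-\frac1{4j},\frac1{4j}]^j$. Then $|T|\le2|f(t_0)|$ on the cube. Markov's inequality for polynomials, applied repeatedly to linear functionals of $T$, gives $|\partial^\alpha T(t_0)|\le2|f(t_0)|(4j\ell^2)^{|\alpha|}$. Hence
\[
|T(t)-T(t_0)|\le2|f(t_0)|\big(e^{4j^2\ell^2|t-t_0|}-1\big),
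\]
and a small multiple of $\ell^{-2}$ serves as $s'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:round}]
We argue by induction on $j$, the case $j=0$ being trivial. Write $H=H_u(y)$, and let $\theta$ be the value of $\theta(\gamma)$ for the given patch. By Lemma \ref{lem:pot}, $H\lesssim I$ and $H_u\asymp H$ on $B(y,10)$.

\emph{Step 1: shrinking the patch.} The holomorphic matrix $M=H^{1/2}\gamma'$ is bounded on $B(0,\frac12)$, and $|\wedge^jM|^2=\det(\gamma'^*H\gamma')$. Apply Lemma \ref{lem:ball} to $\wedge^jM$ on this ball, and then to $M$ on the resulting ball. The second application is possible because $|M|\gtrsim|\wedge^jM|^{1/j}$. Reparametrize the final ball by $B^j$, using a real translation and dilation. Permute the coordinates so that the first column of $M(0)$ is the longest. Keeping the name $\gamma$, put
\[
\xi=\partial_1\gamma(0),\qquad\lambda=\xi^*H\xi.
\]
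We now have $e^{-2L}\le\lambda\lesssim1$ and, throughout $B^j$,
\begin{equation}\label{eq:patch}
\gamma'^*\gamma'\le I,\qquad\gamma'^*H\gamma'\lesssim\lambda I,\qquad\det(\gamma'^*H\gamma')\ge L^{-O(1)}\theta.
\end{equation}
Let $d$ be the power of two with $L^2\le d\lambda<2L^2$. Then $1\le d\le e^{O(L)}$. Write $p=p_d$ and $E=\log|p|-du$, so that
\begin{equation}\label{eq:error}
\int_{B(y,10)}|E|\lesssim L.
\end{equation}
Let $\omega_1=(v,\zeta)$. The point $z=\gamma(0)+v$ is uniform in $B(\gamma(0),4)$.

\emph{Step 2: the argument of $p$ varies.} We show that, for some $a_1=O(1)$,
\begin{equation}\label{eq:phase}
\mathbb P\Big\{\Big|\Im\frac{\partial_\xi p(z)}{p(z)}\Big|\ge L^{-a_1}\Big\}\ge L^{-a_1}.
\end{equation}
By \eqref{eq:error} and Fubini's theorem, at least half of the points $z_0\in B(\gamma(0),1)$ satisfy $\int_{|t|<4}|E(z_0+t\xi)|\lesssim L$. Fix one of them and put $f(t)=p(z_0+t\xi)$. The Laplacian of $t\mapsto du(z_0+t\xi)$ is $\asymp L^2$ on $|t|<4$. Testing $\nabla^2\log|f|$ against fixed cutoffs, we see that for large $L$ the polynomial $f$ has at least one zero in $|t|<1$ and $O(L^2)$ zeros in $|t|<3$.

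Choose $s\in(1,2)$ so that all zeros are at distance $\gtrsim L^{-2}$ from the circle $|t|=s$. Let $g=f'/f$. Along this circle, $\oint tg'\,\mathrm dt=-\oint g\,\mathrm dt$ is a nonzero integer multiple of $2\pi i$. Hence $|g'|\ge\frac14$ at some point of the circle. On a disk of radius $\asymp L^{-2}$ about that point, partial fractions give $|g'|\lesssim dL^4\le e^{O(L)}$.

By Lemma \ref{lem:ball}, there is a disk in $|t|<3$, of radius $s_1\ge L^{-O(1)}$, on which $|g'-b|\le|b|/10$ for a constant $b$ with $|b|\ge\frac14$. On this disk $\Im g$ has derivative at least $\frac15$ in a fixed direction. So $|\Im g|\ge s_1/20$ on at least half of the disk. Since $g(t)$ is the value of $\partial_\xi p/p$ at $z_0+t\xi\in B(\gamma(0),4)$, integrating over $z_0$ and exchanging the order of integration proves \eqref{eq:phase}.

\emph{Step 3: the zeros of $p$ stay away.} Put $G=I+H/\lambda$. Denote by $B_G$ and $\nabla_G^2$ the balls and the Laplacian of this flat metric. We show that, for $0<s<1$,
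\begin{equation}\label{eq:free}
\mathbb P\{p\text{ has a zero in }B_G(z,s)\}\lesssim L^2s^2.
\end{equation}
On $B(y,10)$ we have $\nabla_G^2(du)\lesssim d\tr(G^{-1}H)\le nd\lambda\lesssim L^2$. Since $G\ge I$, a fixed Euclidean cutoff $\chi$ satisfies $|\nabla_G^2\chi|\lesssim1$. With \eqref{eq:error}, this shows that the positive measure $\vartheta=\nabla_G^2\log|p|$ has mass $O(L^2)$ on $B(y,8)$.

If $p$ has a zero in $B_G(z,s)$, then Lelong's inequality in $G$--orthonormal coordinates gives
\[
\frac{\vartheta(B_G(z,2s))}{\vol B_G(z,2s)}\gtrsim s^{-2}.
\]
By Fubini's theorem the left side has expectation $O(L^2)$. This proves \eqref{eq:free}.

For a suitable $s_2=L^{-O(1)}$ it follows that, with probability at least $\frac12L^{-a_1}$, the event in \eqref{eq:phase} occurs and $p$ has no zero in $B_G(z,s_2)$. Fix such a $v$.

\emph{Step 4: cutting the patch.} By \eqref{eq:patch}, $\gamma$ is $O(1)$--Lipschitz as a map into the metric $G$. So $\gamma(t)+v\in B_G(z,s_2/2)$ for $t$ in a ball about $0$ of radius $\asymp s_2$. On that ball choose a holomorphic logarithm $\ell(t)$ of $p(\gamma(t)+v)$. Partial fractions along complex lines give $|\ell'|\lesssim d/s_2\le e^{O(L)}$. The holomorphic function
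\[
\Phi(t)=\frac{\ell(t)-\overline{\ell(\bar t)}}{2i}
\]
equals $\arg p(\gamma(t)+v)$ at real points, and $\partial_1\Phi(0)=\Im(\partial_\xi p(z)/p(z))$.

Apply Lemma \ref{lem:ball} to $\Phi'$. We get a ball with real center and radius $s_3\ge L^{-O(1)}$. After a real rigid change of coordinates $t=(t',t_j)$, its center is $0$, and on it
\[
|\Phi'-b\,\mathrm dt_j|\le b/10\qquad\text{for some real }b\ge L^{-a_1}.
\]
Let $\alpha$ be real with $|\alpha-\Phi(0)|\le bs_3/4$. For $|t'|<s_3/2$, the map
\[
t_j\longmapsto t_j-\big(\Phi(t',t_j)-\alpha\big)/b
\]
is a contraction of the disk $|t_j|\le s_3/2$ into itself. Its fixed point $\psi(t')$ is holomorphic in $t'$ and is real when $t'$ is real. Hence
\[
\tilde\gamma(t')=\gamma\big(s_3t'/2,\ \psi(s_3t'/2)\big)
\]
is a $(j-1)$--patch at $y$.

The differential of $t'\mapsto(t',\psi(t'))$ shortens no vector. Restricting a positive definite form to a hyperplane divides its determinant by at most its largest eigenvalue. So \eqref{eq:patch} gives
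\begin{equation}\label{eq:next}
\theta(\tilde\gamma)\ge L^{-O(1)}\theta/\lambda\ge e^{-2L}.
\end{equation}

With probability at least $L^{-O(1)}$, the angle $-\arg\zeta$ is congruent modulo $\pi$ to such an $\alpha$. In that case, for real $t$ in the ball,
\[
q_{d,\omega_1}(\gamma(t))=\pm|\zeta\,p(\gamma(t)+v)|\,\sin(\Phi(t)-\alpha).
\]
This function vanishes with nonzero differential on the real graph of $\psi$. Put $d_1=d$, and apply the induction hypothesis to $\tilde\gamma$ and $\omega_2,\dots,\omega_j$, with $2L$ in place of $L$. With conditional probability at least $L^{-O(1)}$, the other $j-1$ equations have a common real zero on the graph, where their differentials are independent along the graph. All $j$ differentials are then independent. Finally, by \eqref{eq:next},
\[
d_1\cdots d_j\le\frac{2L^2}{\lambda}\cdot\frac{L^{O(1)}}{\theta(\tilde\gamma)}\le\frac{L^{O(1)}}{\theta}.\qedhere
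\]
\end{proof}

\section{Consequences for variety learning}

\subsection{Finding one complete intersection}

We now combine the three propositions of Section 3. All logarithmic factors below are at least $\log3>1$, so their powers absorb constants.

\begin{proposition}\label{prop:step}
Let $\mu$ be a finitely supported probability measure on $D^n$ with rational weights. Let $0<r\le1$, $\Gamma\ge1$ and $L=\log(3\Gamma/r)$. There is a smooth complete intersection $W$, possibly empty, of B\'ezout number at most $\Gamma L^{O(1)}$, such that for every $Y\subset\operatorname{supp}\mu$,
\begin{equation}\label{eq:step}
\mu\{\dist(x,W\cap D^n)<r/2\}\ge L^{-O(1)}\Big(\mu(Y)-\frac{\Theta_k(Y,r)}\Gamma\Big).
\end{equation}
For rational input, $W$ can be computed in time polynomial in $\Gamma$, $1/r$ and the bit size.
\end{proposition}

\begin{proof}
Dilate by $1/r$, and take an integer $R\asymp1/r$ larger than $1/r$ and $R_0$. Let $\nu$ be the law of $\lfloor x\rfloor$, and let $u$ be given by Proposition \ref{prop:mass}. If $\kappa(y)$ is the product of the $c$ largest eigenvalues of $H_u(y)$, then
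\[
\nu(y)\le C\,\tau_k(H_u(y))\,\kappa(y),\qquad C=C(n).
\]
Call a data point $x$ \emph{good} if $\kappa(\lfloor x\rfloor)\ge1/(C\Gamma)$. The points of $Y$ that are not good have total mass at most $\Theta_k(Y,r)/\Gamma$. It thus suffices to cover a mass at least $L^{-O(1)}$ times that of the good points.

Let $x$ be good and put $y=(1-r/4)x$. The open real ball $U_x$ with center $y$ and radius $\frac14$ lies in the dilated disk and in $B(x,\frac12)$. The sum of the principal $c\times c$ minors of $H_u(\lfloor x\rfloor)$ is at least $\kappa(\lfloor x\rfloor)$. By Lemma \ref{lem:pot}, there is a coordinate $c$--plane for which the patch $\gamma(t)=y+t/4$ has $\theta(\gamma)\gtrsim1/\Gamma$.

For a tuple $\mathbf d=(d_1,\dots,d_c)$ of powers of two, let $S_{x,\mathbf d}$ be the set of $\omega=(\omega_1,\dots,\omega_c)$ for which the system $q=(q_{d_l,\omega_l})_{l\le c}$ has a regular zero in $U_x$. This set is open and semialgebraic. Apply Proposition \ref{prop:round} with a constant multiple of $L$. For good $x$, the union of the sets $S_{x,\mathbf d}$ over $\prod d_l\le\Gamma L^{O(1)}$ has probability at least $L^{-O(1)}$. There are $O(L^c)$ such tuples. By averaging, for some $\mathbf d$ and $\omega$ the set $\{x:\omega\in S_{x,\mathbf d}\}$ has the required mass.

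The parameter $\omega$ has only $c(2n+2)$ real coordinates, whatever the degrees are. For each $\mathbf d$, compute a cylindrical decomposition adapted to the sets $S_{x,\mathbf d}$ for all data points $x$. Every nonempty intersection of these sets is open, so it contains an open cell. By examining one rational point in each open cell, we find a pair $(\mathbf d,\omega)$ that covers the largest mass.

Finally, replace $q$ by $q-b$, where $b\in\mathbb Q^c$ is a regular value of $q:\C^n\to\C^c$ for which each covered $U_x$ still contains a zero. Regular zeros persist for small $b$, and the critical values lie in a proper algebraic set. So the acceptable real $b$ form a semialgebraic set with nonempty interior, and one more cylindrical decomposition finds a rational one.
\end{proof}

\subsection{Duality, fitting and testing}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
The first inequality is Proposition \ref{prop:lower}, and the second is clear. Write $\Theta=\Theta_k(X,r)$. A translate of a fixed strictly plurisubharmonic potential gives $\Theta\gtrsim1$, and Lemma \ref{lem:pot} gives $\Theta\lesssim r^{-n}$.

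Choose an $r/2$--net in $X$ with $O(r^{-n})$ points. Apply Proposition \ref{prop:step} repeatedly, with $\Gamma=\max(1,2\Theta)$, to the uniform measure on the net points not yet covered. Each step covers a fraction $\log^{-O(1)}(1/r)$ of them to within $r/2$. After $\log^{O(1)}(1/r)$ steps none remain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fit}]
If $\Delta/\eta\ge(3n/\epsilon)^n$, return the parallel coordinate $k$--planes through the grid of mesh $1/\lceil n/\epsilon\rceil$ in $[-1,1]^c$. They form a smooth complete intersection whose points in $D^n$ are $\epsilon$--dense there. Otherwise $\log(\Delta/\eta)\lesssim\log(1/\epsilon)$.

By Proposition \ref{prop:lower}, we can choose $\Gamma\asymp\Delta/\eta$ so that $\Theta_k(Y,r)/\Gamma\le\eta/(1+\eta)$ whenever $Y$ is within $r$ of a $k$--variety of degree at most $\Delta$.

Fix a dyadic $r\in(\epsilon,1]$. Apply Proposition \ref{prop:step} repeatedly to the normalized restriction of $\mu$ to the points not yet covered to within $r/2$, and stop if none remain. Let $m_l$ be the uncovered mass after $l$ steps. For any $V$ of degree at most $\Delta$, put $b=\mu\{\dist(x,V)>r\}$. Taking for $Y$ the uncovered points within $r$ of $V$, we get from \eqref{eq:step}
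\[
m_l-m_{l+1}\ge L^{-O(1)}\Big(m_l-b-\frac{\eta\,m_l}{1+\eta}\Big)=\frac{L^{-O(1)}}{1+\eta}\big(m_l-(1+\eta)b\big),
\]
where $L\lesssim\log(1/\epsilon)$. After $\log^{O(1)}(1/\epsilon)$ steps, $m_l\le(1+\eta)b+\epsilon$. Neither the steps nor their number depend on $V$.

Let $W$ be the union of the complete intersections found at all these scales and of a coordinate $k$--plane through the origin. Then $W\cap D^n$ has real dimension $k$ and is within distance $1$ of every point of $D^n$. This gives \eqref{eq:tail} for $t\ge1$. For $\epsilon\le t<1$, use the scale with $r/2\le t<r$. Integrating \eqref{eq:tail} against $2t\,\mathrm dt$ on $[\epsilon,1]$ gives $\RR(W\cap D^n,\mu)\le\epsilon^2+(1+\eta)\RR(V,\mu)+\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
Round the coordinates of each sample towards zero onto a rational grid, moving the sample by at most $\epsilon/200$. The grid can be chosen with $O(\epsilon^{-n})$ points in $D^n$. Let $\mu_m$ be the empirical measure of the rounded samples. By Hoeffding's inequality and a union bound over subsets of the grid, with probability at least $1-\delta$ it is within $\epsilon/200$ in total variation of the rounded law. Assume that this holds.

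If a closed set $Z$ meets $B(0,2)$, then $\dist(\cdot,Z)^2$ is at most $9$ and is $6$--Lipschitz on $D^n$. Hence
\[
|\RR(Z,\mu)-\RR(Z,\mu_m)|\le\epsilon/10.
\]
Any other set has risk at least $1$.

Run the algorithm of Theorem \ref{thm:fit} on $\mu_m$, with $\eta=1$ and accuracy $\epsilon/20$. Compute $\RR(W\cap D^n,\mu_m)$ to within $\epsilon/40$, by bisection and quantifier elimination for each sample. Return $W$ if the computed value is at most $1.35\epsilon$, and reject otherwise. In the first case $\RR(W\cap D^n,\mu)\le1.475\epsilon$. In the second, every $V$ of degree at most $\Delta$ satisfies $2\RR(V,\mu_m)+0.1\epsilon>1.325\epsilon$, and therefore $\RR(V,\mu)>0.51\epsilon$.
\end{proof}

\subsection{Growing ambient dimension}

\begin{proof}[Proof of Theorem \ref{thm:high}]
We use Section 3 only in dimension $k+1$, so all constants now depend only on $k$. Put $L=\log(n\Delta/\epsilon)$. We describe one round at a dyadic scale $r\in(\epsilon,1]$, after dilating by $1/r$.

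For each pair $(J,j)$ let $\pr z=(z_J,z_j)$, and let $\nu$ be the law of $\lfloor\pr x\rfloor$. Let $u$ be the potential on $\C^{k+1}$ given by Proposition \ref{prop:mass}. Denote by $h_{J,j}(x)$ the last diagonal entry of $H_u(\lfloor\pr x\rfloor)$.

Let $\deg V\le\Delta$. Say that a data point $x$ has \emph{type $J$} if
\[
\int_{V\cap B(x,2)}\mathrm dV_J\ge n^{-k}\pi^k/k!.
\]
By Lelong's inequality, every $x$ within distance $1$ of $V$ has a type. For $y=\lfloor\pr x\rfloor$, let $S$ be the Schur complement of the last diagonal entry of $H_u(y)$. Then $H_u(y)\ge S\oplus0$ and $\det S\gtrsim\nu(y)/h_{J,j}(x)$. By Lemma \ref{lem:pot},
\[
\Big(\frac i\pi\partial\bar\partial(u\circ\pr)\Big)^k\gtrsim\frac{\nu(y)}{h_{J,j}(x)}\,\mathrm dV_J\qquad\text{on }V\cap B(x,2).
\]
Choose one point of type $J$ over each $y$ that has one. The balls $B(x,2)$ about the chosen points have bounded overlap, because their projections do. Applying \eqref{eq:mass} to $u\circ\pr$ gives
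\[
\int_{\text{type }J}h_{J,j}^{-1}\,\mathrm d\mu\lesssim n^k\Delta.
\]
There are at most $n^{k+1}$ pairs $(J,j)$. So, for a suitable $h_0\asymp1/(n^{2k+1}\Delta)$ and outside a set of mass $\frac14$, every $x$ within $1$ of $V$ has a $J$ with $h_{J,j}(x)\ge h_0$ for all $j\notin J$.

Fix $(J,j)$. Say that a polynomial \emph{serves} $x$ if it has a simple real zero along the patch $\gamma(t)=(x_J,x_j+t/(2n))$. If $h_{J,j}(x)\ge h_0$, then $\theta(\gamma)\gtrsim h_0/n^2$. Use Proposition \ref{prop:round} with one equation, and the search in the proof of Proposition \ref{prop:step}, to choose repeatedly the polynomial $q_{d,\omega}$ with $d\le n^2L^{O(1)}/h_0$ that serves the largest new mass. Each choice gains at least $L^{-O(1)}$ times the unserved mass of $\{h_{J,j}\ge h_0\}$. The gains sum to at most $1$. So after $n^{k+1}L^{O(1)}$ choices that unserved mass is at most $1/(4n^{k+1})$.

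Add to each chosen polynomial a small nonzero multiple of $x_j^{d+2}$, found by cylindrical decomposition, so that it still serves the same points. Rescale it to be monic in $x_j$. The chosen polynomials have total degree at most $\Delta n^{3k+4}L^{O(1)}$.

Call $x$ \emph{covered} if, for some $J$, it is served for all $j\notin J$. Moving these coordinates separately gives a real common zero of the serving polynomials within distance $\frac12$ of $x$. We have shown that the uncovered points within $1$ of $V$ have mass at most $\frac12$.

Repeat the round on the normalized uncovered part. In the notation of the proof of Theorem \ref{thm:fit}, $m_{l+1}\le b+m_l/2$. Thus $O(\log(1/\epsilon))$ rounds give $m_l\le2b+\epsilon$. Let $P_{J,j}$ be the monic multiple of $x_j$ times the product of all polynomials chosen for $(J,j)$, over all rounds and scales, written in the original coordinates. Then $0\in W$, and \eqref{eq:tail} follows as before.
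\end{proof}

\begin{thebibliography}{BKSW18}

\bibitem[AK03]{AK} S.~Arora and S.~Khot. Fitting algebraic curves to noisy data. \emph{J. Comput. System Sci.}, 67:325--340, 2003.

\bibitem[Ban51]{Ban} T.~Bang. A solution of the ``plank problem''. \emph{Proc. Amer. Math. Soc.}, 2:990--993, 1951.

\bibitem[Bar98]{Bar} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.}, 134:335--361, 1998.

\bibitem[BKSW18]{BKSW} P.~Breiding, S.~Kali\v snik, B.~Sturmfels, and M.~Weinstein. Learning algebraic varieties from samples. arXiv:1802.09436, 2018.

\bibitem[BL23]{BL} S.~Basu and A.~Lerario. Hausdorff approximations and volume of tubes of singular algebraic sets. \emph{Math. Ann.}, 387:79--109, 2023.

\bibitem[BLY94]{BLY} J.-P.~Bourguignon, P.~Li, and S.-T.~Yau. Upper bound for the first eigenvalue of algebraic submanifolds. \emph{Comment. Math. Helv.}, 69:199--207, 1994.

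\bibitem[Bom70]{Bom} E.~Bombieri. Algebraic values of meromorphic maps. \emph{Invent. Math.}, 10:267--287, 1970.

\bibitem[BPR06]{BPR} S.~Basu, R.~Pollack, and M.-F.~Roy. \emph{Algorithms in real algebraic geometry}. Springer, second edition, 2006.

\bibitem[Dem92]{Dem92} J.-P.~Demailly. Regularization of closed positive currents and intersection theory. \emph{J. Algebraic Geom.}, 1:361--409, 1992.

\bibitem[Dem93]{Dem93} J.-P.~Demailly. A numerical criterion for very ample line bundles. \emph{J. Differential Geom.}, 37:323--374, 1993.

\bibitem[Dem12]{Dem12} J.-P.~Demailly. \emph{Complex analytic and differential geometry}. Online book, 2012.

\bibitem[Don09]{Don} S.~K.~Donaldson. Some numerical results in complex differential geometry. \emph{Pure Appl. Math. Q.}, 5:571--618, 2009.

\bibitem[FMN16]{FMN} C.~Fefferman, S.~Mitter, and H.~Narayanan. Testing the manifold hypothesis. \emph{J. Amer. Math. Soc.}, 29:983--1049, 2016.

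\bibitem[For02]{For} J.~Forster. A linear lower bound on the unbounded error probabilistic communication complexity. \emph{J. Comput. System Sci.}, 65:612--625, 2002.

\bibitem[FT10]{FT} C.~Fassino and M.-L.~Torrente. Simple approximate varieties for sets of empirical points. arXiv:1008.0274, 2010.

\bibitem[Gut10]{Gut} L.~Guth. The endpoint case of the Bennett--Carbery--Tao multilinear Kakeya conjecture. \emph{Acta Math.}, 205:263--286, 2010.

\bibitem[HM13]{HM} M.~Hardt and A.~Moitra. Algorithms and hardness for robust subspace recovery. In \emph{Proc. COLT}, 2013.

\bibitem[H\"or90]{Hor} L.~H\"ormander. \emph{An introduction to complex analysis in several variables}. North-Holland, third edition, 1990.

\bibitem[KKP17]{KKP} D.~Kane, S.~Karmalkar, and E.~Price. Robust polynomial regression up to the information theoretic limit. In \emph{Proc. FOCS}, 2017.

\bibitem[LRST25]{LRST} A.~Lerario, P.~Roos Hoefgeest, M.~Scolamiero, and A.~Tamai. Testing the variety hypothesis. arXiv:2507.16705, 2025.

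\bibitem[MNV12]{MNV} M.~Mahajan, P.~Nimbhorkar, and K.~Varadarajan. The planar $k$-means problem is NP-hard. \emph{Theoret. Comput. Sci.}, 442:13--21, 2012.

\bibitem[Tam26]{Tam} A.~Tamai. Testing algebraic complete intersections. arXiv:2610.12288, 2026.

\bibitem[Tau91]{Tau} G.~Taubin. Estimation of planar curves, surfaces, and nonplanar space curves defined by implicit equations with applications to edge and range image segmentation. \emph{IEEE Trans. Pattern Anal. Mach. Intell.}, 13:1115--1138, 1991.

\bibitem[Zha15]{Zha} R.~Zhang. The endpoint perturbed Brascamp--Lieb inequality with examples. arXiv:1510.09132, 2015.

\end{thebibliography}

\end{document}
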